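\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{On the accuracy of the mean field treatment of attractive interactions near a hard solute}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the error made when the attractions in a nonuniform fluid are replaced by a self-consistent single particle field. The fluid consists of hard spheres with a smooth attraction of long but finite range $\ell$. We use a symmetric version of the modified molecular field equation of Katsov and Weeks. For every external field and every state, we prove that its error in the grand potential is $O(\ell^{-3}\ln^7\ell)$ per unit volume. Now suppose that the bulk state is stable, that hard spheres at the bulk density have a finite correlation length, and that the input equation of state has the correct pressure. We prove that the error in the solvation free energy of a hard solute of any radius $S$ is then at most of order $k_BT(1+S/\ell)^2$, up to logarithms, whatever the size of the system. This is small enough to control the density on the molecular scale. The same bound is false for the original modified equation.
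\end{abstract}

\section{Introduction}

This paper deals with the accuracy of molecular field theory for a liquid around a hard solute. Two kinds of structure meet in this problem. Packing of the repulsive cores produces layers about one diameter apart. The attractions pull particles away from a large solute, and near coexistence they open a vapor-like film \cite{lcw}. Weeks and coworkers describe both effects by a hard sphere fluid in a self-consistent \emph{effective reference field} (ERF) \cite{weeks}. Katsov and Weeks \cite{kw} (KW) modified the simplest ERF so that it reproduces a given bulk equation of state when the field is nearly constant. They found close agreement with simulations of a Lennard-Jones liquid \cite{hc}. A hard solute is very far from this ``hydrostatic limit,'' however, and there the evidence for the theory is numerical.

Archer and Evans \cite{ae} later showed that the simplest ERF is equivalent to standard mean field density functional theory. Many functionals go beyond that theory, using a bulk equation of state \cite{vsh,wda,lutsko}, pair correlations \cite{tschopp,bc} or simulation data \cite{sse}. Several are very accurate in tests, but we know of no error bound for any of them.

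Rigorous results exist when the range $\ell$ of the attraction tends to infinity \cite{lp}, provided that the external field also varies slowly \cite{gp}. At finite $\ell$ the usual coarse graining \cite{lp,lmp} gives an error of order $\ell^{-1/2}$ per unit volume. This grows with the container. Even if it could be confined to the neighborhood of a solute of radius $S\sim\ell$, it would be of order $\ell^{5/2}$, while the whole effect of packing at the surface is of order $\ell^2$. Sharper mean field bounds are known for systems whose reference variables are independent \cite{cd,eldan}, but these also grow with the size of the system.

We obtain here a bound that depends only on the \emph{area} of the solute. We first show that the KW equation, although correct for each uniform phase, does not balance the pressures across an interface. Moving one factor inside an integral repairs this. The resulting equation is of the known weighted density type \cite{wda}; our contribution is the proof of its accuracy. The main result is Eq.~(\ref{main}). For $S\sim\ell$, where the solvation free energy is of order $\ell^3k_BT$, it gives an error of at most a power of $\ln\ell$. Nothing is assumed about the layering or drying next to the solute. Apart from the form of the attraction, the hypotheses concern only the bulk.

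\section{Molecular field approximations for the ERF}

We set $k_BT$ and the hard sphere diameter equal to one. The chemical potential $\mu$ and external field $\phi$ enter through $\nu=\mu-\phi$, which we also call a field. All fields are bounded above and equal $-\infty$ outside a bounded container. The hard sphere reference fluid has the grand partition function $\Xi_0[\nu]=\Tr\exp\sum_i\nu(\rr_i)$, where $\Tr$ denotes $\sum_N(N!)^{-1}\int d\rr^N$ over nonoverlapping configurations. Its bulk pressure is $P_0(t)$ as a function of the chemical potential $t$. As functions of density, its pressure and chemical potential are $p_0(\rho)$ and $\mu_0(\rho)$.

The full fluid has the additional pair attraction
\begin{equation}
u_1=-2a\,w*w,\qquad w(\rr)=\ell^{-3}w_1(\rr/\ell), \label{model}
\end{equation}
where $*$ denotes convolution and $a>0$ is the van der Waals constant. The function $w_1\ge0$ is spherically symmetric, has unit integral, and vanishes for $r\ge1$. We require its derivatives of order $k$ to be bounded by $C^{k+1}(k!)^2$. A multiple of $\exp[-1/(1-r^2)]$ is an example. Throughout, $\ell$ is sufficiently large, and $C$ and $c$ are positive constants independent of $\ell$, the solute and the container.

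Let $X(\rr)=\sum_iw(\rr-\rr_i)$ be the smoothed density of a configuration. At most $27\ell^3$ centers lie within $\ell$ of any point. Hence, with $\rho_m=27\max w_1$, every configuration satisfies
\begin{equation}
0\le X\le\rho_m,\qquad |\partial^kX|\le C^{k+1}(k!)^2\ell^{-k}. \label{smooth}
\end{equation}
The exact grand potential is $-W$, where
\begin{equation}
W[\nu]=\ln\Tr\exp\Big[\sum_i\nu(\rr_i)+\int(aX^2-\kappa X)\Big] \label{exact}
\end{equation}
and $\kappa=a\int w^2=O(\ell^{-3})$ removes the self interaction.

Following KW, we specify the input equation of state by a function $\alpha(\rho)$. Define
\begin{equation}
A(\rho)=2\rho\,\alpha(\rho),\qquad \Pi(\rho)=\int_0^\rho nA'(n)\,dn .
\end{equation}
The input chemical potential and pressure are then $\mu_\alpha(\rho)=\mu_0(\rho)-A(\rho)$ and $p_\alpha(\rho)=p_0(\rho)-\Pi(\rho)$. For the error bounds we allow any continuously differentiable $\alpha$ on $[0,\rho_m]$ with
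\begin{equation}
|\alpha-a|+|\alpha'|\le C\epsilon,\qquad \epsilon\equiv\ell^{-3}\ln^7\ell . \label{adm}
\end{equation}
This leaves room for corrections of order $\ell^{-3}$, the order found in the formal expansion about the van der Waals limit \cite{lsb}. It implies $A'=2a+O(\epsilon)>0$.

Let $\tau(\rr)$ be the reference chemical potential minus the ERF, and let $\rho_0(\rr)$ be the exact hard sphere density in the field $\tau$. The modified molecular field (MMF) equation of KW reads
\begin{equation}
\tau=\nu+2\alpha(\rho^{\rr})\,w*w*\rho_0 , \label{mmf}
\end{equation}
where the hydrostatic density $\rho^{\rr}$ solves $\mu_0(\rho^{\rr})=\tau(\rr)$. The choice $\alpha=a$ gives the simple molecular field equation.

\section{Slowly varying interfaces and the symmetric equation}

Consider a planar liquid-vapor interface $\rho(z)$ in zero external field, and for the moment make the hydrostatic approximation $\rho_0=\rho^{\rr}=\rho$. Equation (\ref{mmf}) becomes
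\[
\frac{\mu_\alpha(\rho)-\mu}{2\alpha(\rho)}=w*w*\rho-\rho .
\]
Multiply by $\rho'(z)$ and integrate. The right side gives $\int[(w*\rho)(w*\rho)'-\rho\rho']\,dz=0$. The vapor and liquid densities therefore satisfy
\begin{equation}
\int_{\rho_v}^{\rho_l}\frac{\mu_\alpha(\rho)-\mu}{\alpha(\rho)}\,d\rho=0. \label{maxwell}
\end{equation}
Maxwell's rule is the same condition \emph{without} the denominator. Suppose that $\alpha$ is strictly monotone and that $\mu_\alpha-\mu$ changes sign once, at $\rho_1$. Then $(\mu_\alpha-\mu)[1/\alpha-1/\alpha(\rho_1)]$ has a fixed sign, so the two conditions cannot both hold.

The remedy is to place $\alpha$ between the two convolutions. This gives the \emph{symmetric molecular field} (SMF) equation
\begin{equation}
\tau=\nu+w*[\,2n\,\alpha(n)\,],\qquad n=w*\rho_0 . \label{smf}
\end{equation}
It uses the same input as Eq.~(\ref{mmf}) and agrees with it for uniform fluids and for constant $\alpha$. But the force that it exerts on any planar profile is now a boundary term:
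\begin{equation}
\int\rho_0\,\partial_z[w*A(n)]\,dz=\int n\,\partial_zA(n)\,dz=\Pi(n)\Big|_{-\infty}^{\infty}.
\end{equation}
Force balance in the reference fluid then gives $p_\alpha(\rho_l)=p_\alpha(\rho_v)$ at a free interface. At a hard wall it gives a contact density equal to the bulk value of $p_\alpha$.

Equation (\ref{smf}) has a variational form. For functions $0\le n\le\rho_m$ let
\begin{equation}
F[n;\nu]=\ln\Xi_0[\nu+w*A(n)]-\int\Pi(n),\qquad W_\alpha[\nu]=\max_nF[n;\nu]. \label{var}
\end{equation}
We write $M_\Lambda[\nu]$ for the maximum over functions $n$ that vanish outside a bounded region $\Lambda$. This maximum is attained. Indeed, as functionals of $A(n)\in L^2(\Lambda)$, the first term is weakly continuous and $\int\Pi$ is convex. Since $\sum_i[w*A(n)](\rr_i)=\int A(n)X$, we also have
\begin{equation}
|F[n;\nu]-F[\tilde n;\nu]|\le C\int|n-\tilde n| . \label{lip}
\end{equation}

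By convexity of $\ln\Xi_0$, a maximizer must also maximize $(w*\rho_0)A(n)-\Pi(n)$ at each point of $\Lambda$, with its own $\rho_0$ held fixed. The derivative of this expression is $A'(n)(w*\rho_0-n)$. Thus $n=w*\rho_0$ in $\Lambda$, and $|\nabla n|\le C/\ell$ there by Eq.~(\ref{smooth}). If $\Lambda$ contains all points within $\ell$ of the container, then $M_\Lambda=W_\alpha$ and the maximizer solves Eq.~(\ref{smf}). By the SMF theory we mean this solution, with grand potential $-W_\alpha$. Its error is
\[
\cE[\nu]=W[\nu]-W_\alpha[\nu].
\]

\section{Error in an arbitrary field}

Divide space into cubic cells of side $\ell$, and let $\Lambda$ be a finite union of cells. Define $W_\Lambda$ by restricting the integral in Eq.~(\ref{exact}) to $\Lambda$. For any $n$, Eq.~(\ref{adm}) gives
\begin{equation}
\int_\Lambda(aX^2-\kappa X)=\int_\Lambda[A(n)X-\Pi(n)]+a\int_\Lambda(X-n)^2+O(\epsilon|\Lambda|). \label{square}
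\end{equation}
Dropping the square shows that $W_\Lambda\ge M_\Lambda-C\epsilon|\Lambda|$.

For the opposite inequality we approximate every possible $X$ by a member of a short list of functions. Coverings are used in this way in Ref.~\cite{cd}. Here the reference fluid is never cut into independent pieces, so its correlations are treated exactly.

Let $k=\lceil2\ln\ell\rceil$ and divide each cell into cubes of side $\ell/(qk)$, with $q$ a large fixed integer. In each cube replace $X$ by its Taylor polynomial of degree $k-1$ about the center. By Eq.~(\ref{smooth}), the terms of order $j\le k$ sum in absolute value to at most
\[
C^{j+1}j!\,(3/2qk)^j\le Ce^{-j}.
\]
The case $j=k$ bounds the remainder by $C\ell^{-2}$. In coordinates scaled to the cube there are at most $k^3$ coefficients, each bounded by $C$. Round them to multiples of $\ell^{-2}k^{-3}$, and truncate the resulting function to the range $[0,\rho_m]$.

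This produces an $n$ with $|X-n|\le C\ell^{-2}$ on $\Lambda$. It is specified by at most $Ck^6$ coefficients per cell, each taking at most $\ell^3$ values. The list therefore has at most $\exp(C\epsilon|\Lambda|)$ members. For each configuration some member makes the square in Eq.~(\ref{square}) smaller than $C\epsilon|\Lambda|$. We bound the Boltzmann factor by a sum over the list and take the trace. Each term contributes at most $\exp(M_\Lambda+C\epsilon|\Lambda|)$, so for \emph{every} field
\begin{equation}
|W_\Lambda[\nu]-M_\Lambda[\nu]|\le C\epsilon|\Lambda| . \label{cover}
\end{equation}

In particular, if the particles are confined to a set $U$, and $U^+$ is the set of points within $3\ell$ of $U$, then
\begin{equation}
|\cE[\nu]|\le C\epsilon|U^+| . \label{global}
\end{equation}
The constant is independent of $\mu$ and $\phi$. This bound holds at coexistence, at the critical point and in a crystal.

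\section{Stable bulk states and the hydrostatic density}

To remove the volume of the container from the bound, we fix $\mu$ and impose two conditions.

\begin{itemize}
\item[(A)] The function $P_0(\mu+2an)-an^2$ has a single global maximum on $[0,\rho_m]$, at $n=\rho^*$. On an open interval $I$ around $t^*=\mu+2a\rho^*$ the function $P_0$ has two continuous derivatives, and $2aP_0''(t^*)<1$.
\item[(B)] Suppose that two fields coincide, with values in $I$, at all points within $R$ of a set $\Sigma$. Then the two distributions of hard sphere centers in $\Sigma$ differ in total variation by at most $Cv_\Sigma e^{-R/\xi}$. Here $v_\Sigma$ is the volume within unit distance of $\Sigma$, and $\xi$ is a fixed length.
\end{itemize}

Condition (A) says that van der Waals theory predicts a single phase with finite compressibility. This may be a liquid arbitrarily close to coexistence, but from now on our constants depend on the state.

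Condition (B) says that the \emph{reference} fluid has a finite correlation length near the bulk density, as the hydrostatic argument of KW also presumes. It is expected to hold at fluid densities. G\"obel et al.\ \cite{gobel} prove this bound for all fields below any $t$ with $(4\pi/3)e^t<11.6$, and prove that $P_0$ is analytic in that range. Condition (B) follows there by conditioning on the particles farther than $R$ from $\Sigma$. By the Carnahan-Starling equation \cite{hm} this range extends to a density of about $0.34$, beyond the van der Waals critical density of about $0.25$. At higher densities (B) is an assumption.

Let $\rho^B$ maximize $P_0(\mu+A(n))-\Pi(n)$, and put $t^B=\mu+A(\rho^B)$. By (A), $\rho^B\to\rho^*$ and $t^B\to t^*$ as $\ell\to\infty$. Stationarity gives $\rho^*=P_0'(t^*)$ and $\rho^B=P_0'(t^B)$. The maximum value is the input pressure $p_\alpha(\rho^B)$, which we abbreviate to $p_\alpha$.

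We need two quantitative forms of the hydrostatic approximation. Let $B_j$ be concentric balls of radius $j\ell$. Suppose that $\tau$ and $\tilde\tau$ agree outside $B_{j+1}$, and that on $B_{j+2}$ both are bounded by $C$ and have gradients bounded by $C/\ell$. Then
\begin{equation}
\ln\frac{\Xi_0[\tau]}{\Xi_0[\tilde\tau]}=\int_{B_{j+1}}[P_0(\tau)-P_0(\tilde\tau)]+O(j^3\ell^{5/2}). \label{lda}
\end{equation}
This is the usual corridor estimate \cite{lp}. Excluding hard sphere centers from a set lowers $\ln\Xi_0$ by at most the integral of $e^\tau$ over that set. Cover $B_{j+1}$ by cubes of side $b=\ell^{1/2}$ and empty a unit layer inside each face, at a cost $O(b^2)$ per cube. The cubes are now independent, and the exterior factor cancels. Making the field constant in a cube costs $O(b^4/\ell)$. At constant field $t$ a cube contributes $P_0(t)b^3+O(b^2)$, by the same estimate applied to a large array of cubes. Summing over the $O(j^3\ell^3/b^3)$ cubes gives Eq.~(\ref{lda}).

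The second form uses (B). If $\tau$ takes values in $I$ on the ball of radius $R$ about $\xx$, then
\begin{equation}
|\rho_0(\xx)-P_0'(\tau(\xx))|\le C\!\int_{|\rr-\xx|<R}\!d\rr\,e^{-|\rr-\xx|/\xi}\,|\tau(\rr)-\tau(\xx)|+Ce^{-R/\xi}. \label{hydro}
\end{equation}
To see this, recall that $\rho_0(\xx)$ is $e^{\tau(\xx)}$ times the probability that the unit ball about $\xx$ contains no center. Thus (B) applies to the density. Change the field in the ball of radius $R$ linearly to the constant $\tau(\xx)$. The response of $\rho_0(\xx)$ to the field at $\rr\ne\xx$ is $\rho_0(\rr)[\rho_0(\xx|\rr)-\rho_0(\xx)]$, where $\rho_0(\xx|\rr)$ is the density with a particle fixed at $\rr$. A fixed particle acts as a field of unit range, so by (B) this response is at most $Ce^{-|\rr-\xx|/\xi}$ in magnitude. This gives the first term. Once the field is constant, (B) compares $\rho_0(\xx)$ with the density at any point deep inside a large uniform container. The mean density of that container tends to $P_0'$, which gives the second term.

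\section{Decay of the ERF}

Let $n$ be a maximizer for $M_\Lambda[\nu]$. Suppose that the ball of radius $R$ about $\xx$ lies in $\Lambda$ and that $\nu=\mu$ in this ball. We show that, whatever the field outside,
\begin{equation}
|n(\xx)-\rho^B|\le Ce^{-cR/\ell}. \label{decay}
\end{equation}
As in the analysis of van der Waals functionals in Ref.~\cite{lmp}, a free energy comparison first brings $n$ close to its bulk value. A contraction then gives the exponential rate.

For the first step define
\[
\psi(y)=P_0(t^*+2ay)-P_0(t^*)-2a\rho^*y .
\]
Convexity gives $\psi\ge0$. For $\rho^*+y$ in $[0,\rho_m]$, condition (A) gives $\psi(y)/ay^2<1$, both for $y\ne0$ and in the limit $y\to0$. Hence $\psi(y)\le\theta ay^2$ for some $\theta<1$.

Put $y=n-\rho^*$ and center the balls $B_j$ at $\xx$, with $(j+2)\ell\le R$. Replacing $n$ by $\rho^*$ in $B_j$ cannot increase $F$. We evaluate the change using Eqs.~(\ref{lda}) and (\ref{adm}). The terms linear in $y$ cancel, and the term $\psi\ge0$ belonging to the trial function can be dropped. This leaves
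\[
a\int_{B_j}y^2\le\int_{B_{j+1}}\psi(w*y)+Cj^3\ell^{5/2}\le\theta a\int_{B_{j+2}}y^2+Cj^3\ell^{5/2},
\]
where we used $(w*y)^2\le w*y^2$. Iterate $k$ times from $j=1$. For $R\ge(2k+1)\ell$ we find
\begin{equation}
c\,|y(\xx)|^5\le\ell^{-3}\int_{B_1}y^2\le Ck^3\theta^k+C\ell^{-1/2}. \label{rough}
\end{equation}
The first inequality follows from $|\nabla y|\le C/\ell$.

For the second step, shrink $I$ so that $(\max A')\sup_IP_0''\le\theta_1<1$ for all large $\ell$. Let $s(\rr)$ be the depth of $\rr$ below the surface of the ball of radius $R$. Equation (\ref{rough}) applies about every point of this ball. There is therefore a constant $k_0\ge1$ such that $\tau=\mu+w*A(n)$ lies in $I$ wherever $s\ge k_0\ell$. Choose $c$ with $\theta_1e^{2c}<1$, and let $H$ be the supremum of $|n-\rho^B|e^{cs/\ell}$ over the ball. Where $s\ge\ell$ we have
\[
|\tau-t^B|\le(\max A')\,e^cHe^{-cs/\ell},\qquad|\nabla\tau|\le C\ell^{-1}He^{-cs/\ell}.
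\]
Equation (\ref{hydro}), used with radius $s-k_0\ell$, now gives
\[
|\rho_0-\rho^B|\le(\theta_1e^c+C/\ell)He^{-cs/\ell}+Ce^{-(s-k_0\ell)/\xi}.
\]
Since $n=w*\rho_0$, it follows for $s\ge(k_0+1)\ell$ that
\[
|n-\rho^B|e^{cs/\ell}\le(\theta_1e^{2c}+C/\ell)H+C .
\]
At smaller depths the left side is at most $C$. Thus $H\le C$ for large $\ell$, which proves Eq.~(\ref{decay}).

One consequence is that the bulk pressure of the SMF theory is exactly $p_\alpha$. In a cubic container of side $L$ with $\nu=\mu$, replace the maximizer by $\rho^B$ at all points within $\ell$ of the container. By Eqs.~(\ref{lip}) and (\ref{decay}), $W_\alpha=p_\alpha L^3+O(\ell L^2)$.

\section{Local changes in the field}

Let two fields $\nu_1$ and $\nu_2$ differ only on a closed bounded set $K$, and let $d(\rr)$ be the distance from $K$. Suppose that both equal $\mu$ in the layer $0<d<D$. Let $\Lambda$ be the union of the cells that meet the set $d\le D+\ell$. We show that for a sufficiently large constant $C_1$,
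\begin{equation}
|\cE[\nu_2]-\cE[\nu_1]|\le C\epsilon|\Lambda|\qquad\text{if}\quad D\ge C_1\ell\ln|\Lambda| . \label{local}
\end{equation}
Only the volume near $K$ enters this bound.

We first show that the layer screens $K$ from the outside. Let $\eta_1$ and $\eta_2$ be any two additional fields that vanish for $d<D$, and put $M_{ij}=M_\Lambda[\nu_i+\eta_j]$. Take maximizers $n_{11}$ and $n_{22}$ for $M_{11}$ and $M_{22}$, and reset both to $\rho^B$ in the region $D/4<d<3D/4$. By Eqs.~(\ref{lip}) and (\ref{decay}), this lowers each $F$ by at most $C|\Lambda|e^{-cD/4\ell}$. Exchange their parts in $d>D/2$ to obtain trial functions $n_{12}$ and $n_{21}$. The sum of the two integrals of $\Pi$ is unchanged.

Consider the four reference fields $\tau_{ij}=\nu_i+\eta_j+w*A(n_{ij})$. They all equal $t^B$ within $D/8$ of the layer $\Sigma$ defined by $|d-D/2|\le1$. On one side of $\Sigma$ they depend only on $i$, and on the other only on $j$. Let $\Xi_{ij}$ be their partition functions, and $f_{ij}(\sigma)$ the probability densities of the configuration $\sigma$ in $\Sigma$. Hard spheres on opposite sides of $\Sigma$ cannot overlap. Hence $\Xi_{ij}f_{ij}(\sigma)$ is a product $g_i(\sigma)h_j(\sigma)$, and
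\begin{equation}
\sqrt{\Xi_{11}\Xi_{22}}\int d\sigma\sqrt{f_{11}f_{22}}=\sqrt{\Xi_{12}\Xi_{21}}\int d\sigma\sqrt{f_{12}f_{21}} .
\end{equation}
Since $\sqrt{ff'}\ge\min(f,f')$, condition (B) places both integrals between $1-C|\Lambda|e^{-D/8\xi}$ and $1$. (For a related passage from total variation to ratios in lattice models, see Ref.~\cite{alexander}.) For large $C_1$ we conclude that $M_{12}+M_{21}\ge M_{11}+M_{22}-1$. Interchanging $\eta_1$ and $\eta_2$ gives the reverse bound. Setting $m=M_\Lambda[\nu_2]-M_\Lambda[\nu_1]$, we therefore have
\begin{equation}
|M_\Lambda[\nu_2+\eta]-M_\Lambda[\nu_1+\eta]-m|\le1 \label{screen}
\end{equation}
for every $\eta$ that vanishes for $d<D$, however large it is elsewhere.

In both the exact and the approximate theory, everything outside $\Lambda$ acts through such a field. For the exact theory we use the Hubbard-Stratonovich transformation \cite{hubbard}. Let $\eta$ be the smooth Gaussian field with mean $-\kappa\int_{\Lambda^c}w(\rr-\xx)\,d\xx$ and covariance $2a\int_{\Lambda^c}w(\rr-\xx)w(\rr'-\xx)\,d\xx$. It vanishes for $d<D$, and
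\begin{equation}
e^{W[\nu_i]}=\big\langle e^{W_\Lambda[\nu_i+\eta]}\big\rangle_\eta .
\end{equation}
Equations (\ref{cover}) and (\ref{screen}) hold for each $\eta$. So $W[\nu_2]-W[\nu_1]$ is within $1+C\epsilon|\Lambda|$ of $m$.

For the approximate theory, let $\tilde n$ be the part of $n$ outside $\Lambda$. Then
\begin{equation}
W_\alpha[\nu_i]=\max_{\tilde n}\Big\{M_\Lambda[\nu_i+w*A(\tilde n)]-\int\Pi(\tilde n)\Big\}.
\end{equation}
By Eq.~(\ref{screen}), $W_\alpha[\nu_2]-W_\alpha[\nu_1]$ is within $1$ of $m$. Since $\epsilon|\Lambda|\ge1$, this proves Eq.~(\ref{local}).

\section{Volume and surface contributions to the error}

Taking $K$ to be the whole solute would give an error bound proportional to its volume. We can do better by applying Eq.~(\ref{local}) to \emph{thin walls}.

Write $\cE(U)$ for the error when $\nu=\mu$ in $U$ and $\nu=-\infty$ outside. It is invariant under translations. It is also additive over regions at least $2\ell$ apart, because both $W$ and $W_\alpha$ are.

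Place in $U$ disjoint cubes of sides $b_i\ge D$, each at least $D$ from the boundary. Let $U_1$ be the part of $U$ that they leave uncovered. Insert a hard wall of thickness $2\ell$ inside each face of each cube. This isolates $U_1$ and smaller cubes $Q_i$ of sides $b_i-4\ell$. We apply Eq.~(\ref{local}) to the walls and Eq.~(\ref{global}) to $U_1$. When $D$ satisfies the condition in Eq.~(\ref{local}), this gives
\begin{equation}
\Big|\cE(U)-\sum_i\cE(Q_i)\Big|\le C\epsilon\Big(D\sum_ib_i^2+|U_1^+|\Big). \label{cut}
\end{equation}

We use this first for cubes. Let $e(L)L^3$ be the error in a cube of side $L\ge\ell$. By Eq.~(\ref{global}), $|e(L)|\le C\epsilon$. As $L\to\infty$ we have $e(L)\to p-p_\alpha$, where $p$ is the exact pressure at chemical potential $\mu$. In particular $|p-p_\alpha|\le C\epsilon$. Take $D=C\ell\ln L$, and pack a cube of side $L^2$ with cubes of side $L+4\ell$. If $L>D$, the uncovered margin can be given a width between $D$ and $CL$. Equation (\ref{cut}) then yields
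\[
|e(L^2)-e(L)|\le C\epsilon\,\ell L^{-1}\ln L .
\]
If $L\le D$ the same inequality follows from $|e|\le C\epsilon$. Summing over $L,L^2,L^4,\dots$ gives
\begin{equation}
|e(L)-(p-p_\alpha)|\le C\epsilon\,\ell L^{-1}\ln L . \label{cube}
\end{equation}

Next let $U$ be a ball of radius $S\ge\ell$ and volume $V_S$. Put
\[
\lambda=\ln(S+\ell),\qquad D=C\ell\lambda .
\]
In nested grids of spacings $D,2D,4D,\dots$, select the maximal cubes in $U$ whose distance from its surface is at least their side. A selected cube of side $b$ lies within $Cb$ of the surface, since its parent fails this test. There are thus at most $CS^2/b^2$ cubes of each size, and $\sum b_i^2\le CS^2\lambda$. The uncovered part lies within $CD$ of the surface. Equations (\ref{cut}) and (\ref{cube}), together with $|p-p_\alpha|\le C\epsilon$, give
\begin{equation}
|\cE(U)-(p-p_\alpha)V_S|\le C\epsilon\,\ell S^2\lambda^2 . \label{ball}
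\end{equation}

Finally consider the solute. We take $\phi=\infty$ for $r\le S$ and $\phi=0$ for $r>S+\ell\lambda$. In between, $\phi$ may be any function that is bounded below; the choice $\phi=0$ gives the hard sphere solute of KW. For $S>3\ell$, make the solute hollow by resetting $\phi$ to zero for $r<S-2\ell$. The hollow solute changes the field only in a shell. By Eq.~(\ref{local}), inserting it changes $\cE$ by at most $C\epsilon D(S+D)^2$. The fluid trapped inside is independent of the fluid outside, and removing it subtracts the error given by Eq.~(\ref{ball}) at radius $S-2\ell$. For $S\le3\ell$ we apply Eq.~(\ref{local}) directly to the whole solute. Both the change in $\cE$ and $(p-p_\alpha)V_S$ are then $O(\epsilon D^3)$.

Collecting these estimates gives our main result. Let $\Delta\Omega$ and $\Delta\Omega_\alpha$ be the increases in $-W$ and $-W_\alpha$ on inserting the solute.

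\medskip
\noindent\emph{Assume {\rm(A)}, {\rm(B)} and Eq.~{\rm(\ref{adm})}. There are constants $C$ and $\ell_0$ such that, for all $\ell\ge\ell_0$, all $S>0$, all such solute fields $\phi$, and every container that includes the ball of radius $S+C\ell\lambda$ about the solute,}
\begin{equation}
\boxed{\;\big|\Delta\Omega_\alpha-\Delta\Omega-(p_\alpha-p)V_S\big|\le E_S\equiv C\,(1+S/\ell)^2\ln^{10}(S+\ell).\;} \label{main}
\end{equation}

\section{Results}

\subsection{Structure}

Because Eq.~(\ref{main}) is uniform in $\phi$, it also controls the density. Take $S\ge\ell$ and a spherical shell of thickness $b$ and volume $v$ in the region $S<r<S+\ell\lambda$. Lower $\phi$ by a constant $g$ in this shell. Let $\bar\rho(g)$ and $\bar\rho_\alpha(g)$ be the exact and SMF mean densities in the shell, for a solute that is otherwise a hard sphere.

Both $W$ and $W_\alpha$ are convex in $g$, with slopes $v\bar\rho$ and $v\bar\rho_\alpha$. By Eq.~(\ref{main}) their difference stays within $E_S$ of a constant. Comparing difference quotients with step $h=(E_S/v)^{1/2}$ gives
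\begin{equation}
\bar\rho_\alpha(g-h)-2h\le\bar\rho(g)\le\bar\rho_\alpha(g+h)+2h,\qquad h\le\frac{C\lambda^5}{\ell\sqrt b}. \label{density}
\end{equation}
The exact density is thus bracketed by two SMF calculations.

If the SMF response satisfies $|\bar\rho_\alpha(\pm h)-\bar\rho_\alpha(0)|\le\chi h$, the error at $g=0$ is at most $(\chi+2)h$. The response could be large near a surface phase transition. Even then, for $h\le1$, integration of Eq.~(\ref{density}) gives
\[
\int_{-1}^1|\bar\rho(g)-\bar\rho_\alpha(g)|\,dg\le Ch,
\]
since $\bar\rho_\alpha$ is monotone and is bounded for $|g|\le2$. Now $h$ is small whenever $b\gg\lambda^{10}/\ell^2$. These bounds therefore apply to shells much thinner than one diameter, and cover the packing oscillations as well as the smooth depletion.

\subsection{Solvation free energy}

When the input equation of state has the correct pressure, Eq.~(\ref{main}) becomes
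\begin{equation}
|\Delta\Omega_\alpha-\Delta\Omega|\le E_S . \label{area}
\end{equation}
Such inputs exist within the class (\ref{adm}). Indeed $|p-p_\alpha|\le C\epsilon$ for $\alpha=a$, and among constant functions $dp_\alpha/d\alpha=(\rho^B)^2$.

For $S$ comparable to $\ell$ the solvation free energy is of order $\ell^3$, while the error is $O(\ln^{10}\ell)$. Any contributions of order $\ell^2$ or $\ell$, such as those from packing at the surface and its curvature, are therefore reproduced. For larger solutes the error in $\Delta\Omega/4\pi S^2$, the quantity plotted by KW, is $O(\ell^{-2}\lambda^{10})$. The natural scale of the surface tension is $\ell$.

Equation (\ref{main}) also applies to the simple molecular field equation, $\alpha=a$. It shows that the error of that theory is its error in the pressure times $V_S$, to within $E_S$. This makes precise the view of KW that the main fault of the simple theory lies in its bulk thermodynamics.

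\subsection{Virial route}

KW obtain the free energy of a hard sphere solute by integrating the contact density $\rho_c(S)$, using $d\Delta\Omega/dS=4\pi S^2\rho_c(S)$. In the SMF theory this route gives exactly $\Delta\Omega_\alpha$. At fixed $n$ the derivative of $-F$ with respect to $S$ is $4\pi S^2$ times the mean reference contact density, which is bounded uniformly in $n$. So $W_\alpha$ is locally Lipschitz in $S$, and wherever it is differentiable its derivative is that of $F$ at a maximizer.

We can then subtract Eq.~(\ref{area}) at two radii. For $S\ge\ell$ and $0<b\le S$, the SMF contact density $\rho_{c,\alpha}$ satisfies
\begin{equation}
\bigg|\frac1{bS^2}\int_S^{S+b}r^2\,[\rho_{c,\alpha}(r)-\rho_c(r)]\,dr\bigg|\le\frac{C\lambda^{10}}{b\,\ell^2}.
\end{equation}
This needs no condition on the response.

The virial route also shows that Eq.~(\ref{area}) fails for the MMF equation. Outside a hard sphere solute, Eq.~(\ref{mmf}) gives $\tau\ge\mu$. It therefore never samples $\alpha$ below the density $\rho_{\min}>0$ of hard spheres at chemical potential $\mu$. The input pressure
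\[
p_\alpha=p_0(\rho^B)-\rho^BA(\rho^B)+\int_0^{\rho^B}A(\rho)\,d\rho
\]
does depend on these values. Choose a constant $\alpha_1$ whose pressure is $p+\epsilon$. Change it smoothly by $O(\epsilon)$ below $\rho_{\min}/2$ so that the pressure becomes exactly $p$. The resulting input obeys Eq.~(\ref{adm}), and the SMF theory satisfies Eq.~(\ref{area}). The MMF profiles, however, are still those of the constant $\alpha_1$. By Eq.~(\ref{main}) their free energy is in error by $\epsilon V_S+O(E_S)$, which grows as $S^3$.

\section{Conclusions}

A hard sphere fluid in one self-consistent field can be proved accurate far from the hydrostatic limit. With the symmetric equation (\ref{smf}) and the correct bulk pressure, the error in the solvation free energy is, up to logarithms, at most of order $k_BT$ for each patch of solute surface of area $\ell^2$.

The result has definite limits. It applies to long ranged attractions of the form (\ref{model}), and we have not evaluated the constants. It therefore gives no numerical error bar for the Lennard-Jones fluid. It is not informative for solutes only a few diameters in size. Condition (B) remains unproved for dense liquids. Exactly at coexistence only the bound (\ref{global}) applies. A surface bound that is uniform up to coexistence would have to deal with the capillary waves of a thick drying film, and we leave this open.

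\end{document}
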